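\documentclass[12pt]{article}

\usepackage{sectsty}
\sectionfont{\centering}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of regularity for measures with H\"older anisotropic density bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the $n$-dimensional doubling or density ratios of a Radon measure on $\R^{n+1}$, computed on a H\"older continuous field of ellipses, converge at a H\"older rate. Tejeda proved that the support is then a $C^{1,\gamma}$ hypersurface outside a closed set of dimension at most $n-3$, and that this set is empty if $n\le2$ or if the support is flat enough. We give a short proof of these results. Under the flatness hypothesis the argument is elementary, and rests on Taylor's formula and the minimum principle for quadratic polynomials. Without that hypothesis, the only further input is the Kowalski--Preiss classification of uniform measures in codimension one.
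\end{abstract}

\section{Introduction}

Consider a Radon measure $\mu$ on $\R^{n+1}$, $n\ge1$, with support $\Sigma=\spt(\mu)$. This paper is about how the shape of $\Sigma$ is controlled by the density and doubling ratios
$$\frac{\mu(B(X,r))}{\omega_nr^n},\qquad \frac{\mu(B(X,tr))}{\mu(B(X,r))},\qquad X\in\Sigma,$$
as $r\searrow0$. Here $B(X,r)$ is an open Euclidean ball and $\omega_n$ is the volume of the unit ball of $\R^n$.

By a theorem of Preiss \cite{Pre87}, $\mu$ is rectifiable when the first ratio has a positive and finite limit almost everywhere. A rate of convergence gives more. David, Kenig and Toro \cite{DKT01} proved that if the first ratio tends to $1$, or the second to $t^n$, at a H\"older rate, then $\Sigma$ is a $C^{1,\gamma}$ submanifold, provided that it is flat enough when $n\ge3$. The proviso is needed because of a cone discovered by Kowalski and Preiss \cite{KP87}. Preiss, Tolsa and Toro \cite{PTT09} treated higher codimension and supports that are not flat. The singular set was studied further by Lewis \cite{Le13}, Badger and Lewis \cite{BL15} and Nimer \cite{Ni17,Ni18}.

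Tejeda \cite{Te25} extended the codimension one theory to an anisotropic setting, in which rectifiability had been studied by Casey, Goering, Toro and Wilson \cite{CGTW}. Throughout the paper, $X\mapsto\Lambda(X)$ is a field of symmetric positive definite matrices on $\R^{n+1}$, locally H\"older continuous with exponent $\beta\in(0,1)$, and balls are replaced by the ellipses
$$B_\Lambda(X,r)=X+\Lambda(X)B(0,r).$$
We fix $\alpha\in(0,1)$. The \emph{doubling assumption} is that each compact $K\subset\R^{n+1}$ has a constant $C_K$ with
\begin{equation}\label{doubling}
\left|\frac{\mu(B_\Lambda(X,tr))}{\mu(B_\Lambda(X,r))}-t^n\right|\le C_Kr^\alpha,
\qquad X\in\Sigma\cap K,\ t\in[\tfrac12,1],\ r\in(0,1].
\end{equation}
The \emph{density assumption} asks instead that
\begin{equation}\label{density}
\left|\frac{\mu(B_\Lambda(X,r))}{\omega_nr^n}-1\right|\le C_Kr^\alpha,
\qquad X\in\Sigma\cap K,\ r\in(0,1].
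\end{equation}
Flatness is measured by
$$b\beta_\Sigma(X,r)=\inf_P\frac1rD[\Sigma\cap B(X,r);P\cap B(X,r)],$$
where $D$ is Hausdorff distance and $P$ ranges over the $n$-planes through $X$. The \emph{flatness assumption} is that each compact $K$ has a radius $r_K>0$ with
\begin{equation}\label{flatness}
b\beta_\Sigma(X,r)<\delta_K,\qquad X\in\Sigma\cap K,\ r\in(0,r_K],
\end{equation}
where $\delta_K>0$ is a sufficiently small number depending only on $n$, $K$ and $\Lambda$.

We give a simpler proof of the three main theorems of \cite{Te25}. It produces the exponent
\begin{equation}\label{exponents}
\gamma=\frac{a}{30+14a},\qquad\text{where } a=\min\{\alpha/2,\beta\}.
\end{equation}

\begin{theorem}\label{thm doubling}
Let $\mu$ satisfy the doubling assumption and, if $n\ge3$, the flatness assumption. Then $\Sigma$ is an $n$-dimensional $C^{1,\gamma}$ submanifold of $\R^{n+1}$.
\end{theorem}

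\begin{theorem}\label{thm density}
Theorem \ref{thm doubling} also holds with the density assumption in place of the doubling assumption.
\end{theorem}

\begin{theorem}\label{thm general}
Let $\mu$ satisfy the doubling assumption. Then there is a closed set $\mathcal S\subset\Sigma$ such that $\mathcal R=\Sigma\setminus\mathcal S$ is an $n$-dimensional $C^{1,\gamma}$ submanifold of $\R^{n+1}$. If $n\le2$ then $\mathcal S=\varnothing$, and if $n\ge3$ then $\mathcal S$ has Hausdorff dimension at most $n-3$.
\end{theorem}

In \cite{Te25}, Theorem \ref{thm density} is obtained from moment estimates, a blow-up argument showing that $\Sigma$ is Reifenberg flat with vanishing constant, an adaptation of the proof of \cite[Proposition 8.6]{DKT01}, and \cite[Proposition 9.1]{DKT01}. Theorem \ref{thm doubling} is reduced to it by dividing $\mu$ by its density. Theorem \ref{thm general} uses in addition Preiss's theorems on tangents of uniform measures and on flatness at infinity, and Nimer's results on dimension reduction and on $3$-uniform measures. Our proof has three steps and quotes none of these results.

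\begin{enumerate}
\item[Step 1.] The doubling assumption implies directly that rescalings of $\mu$ are uniform up to an error $O(r^a)$. Taylor's formula then shows that a quadratic polynomial nearly vanishes on each rescaling of $\Sigma$. Such polynomials appear in \cite{KP87,DKT01,Te25}. Finding them by expanding a smooth radial average is an idea of Preiss \cite{Pre87}; see also \cite[Section 2]{Pi26}.

\item[Step 2.] Where $\Sigma$ is flat, the polynomial forces a power decay of the $\beta$-numbers. The closest earlier argument is that of \cite[Section 8]{DKT01} and \cite[Section 3]{PTT09}. From it we take the two cases for the linear term, the completion of a square and the use of connectedness. That argument first proves a topological lemma, saying that a projection of $\Sigma$ covers a disc. It then estimates the eigenvalues of the quadratic term and the tangential part of the linear term, separately and at different scales. Our main observation is that \emph{the tangential part of the polynomial is superharmonic}. One application of the minimum principle replaces the lemma and both estimates.

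\item[Step 3.] By \cite{KP87}, blow-ups of $\Sigma$ are planes or light cones. Two elementary properties of the cone show that flatness at one scale persists at smaller scales, and that $\mathcal S$ stays close to $(n-3)$-planes. The persistence argument follows Badger \cite{Ba13} and Lewis \cite{Le13}. The dimension is then bounded by counting balls, as in Mattila and Vuorinen \cite{MV90} and in the Euclidean result of Badger and Lewis \cite{BL15}.
\end{enumerate}

Section \ref{prelim} sets up the rescalings and contains the only use of \eqref{doubling}. Section \ref{moments} completes Step 1, and Section \ref{beta} carries out Step 2. In Section \ref{graph} we pass from the decay of $\beta$-numbers to $C^{1,\gamma}$ graphs, which settles the flat case without any blow-up. Sections \ref{regular} and \ref{singular} contain Step 3.

\section{Preliminaries}\label{prelim}

From now on $\mu$ satisfies the doubling assumption. When $X$ ranges over a bounded subset of $\Sigma$, the constants $C$, the bounds $O(\cdot)$ and the meaning of ``$r$ small'' are uniform in $X$. Unless we say otherwise, they may depend on that subset and on $n$, $\mu$ and $\Lambda$. A hyperplane called $L$ always contains the origin, and $\pi_L$ is the orthogonal projection onto it.

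\subsection{Uniform measures}

A nonzero Radon measure $\nu$ is \emph{$n$-uniform} if for some $c>0$ we have $\nu(B(Z,s))=cs^n$ for all $Z\in\spt(\nu)$ and $s>0$. Apart from standard compactness facts for measures and closed sets, the following is the only result we quote. It is not used before Section \ref{regular}.

\begin{theorem}[Kowalski, Preiss \cite{KP87}]\label{KP}
The support of an $n$-uniform measure on $\R^{n+1}$ is either an $n$-plane or, only if $n\ge3$, the image under a rigid motion of the light cone
$$\mathcal C=\{x\in\R^{n+1}:x_4^2=x_1^2+x_2^2+x_3^2\}.$$
\end{theorem}

\subsection{Anisotropic rescalings}

For $X\in\Sigma$ and $r>0$, let
$$T_{X,r}(Y)=\frac{\Lambda(X)^{-1}(Y-X)}{r},\qquad
\Sigma_{X,r}=T_{X,r}(\Sigma),\qquad
\mu_{X,r}(E)=\frac{\mu(T_{X,r}^{-1}(E))}{\mu(B_\Lambda(X,r))}.$$
Thus $0\in\Sigma_{X,r}=\spt(\mu_{X,r})$ and $\Sigma_{X,tr}=t^{-1}\Sigma_{X,r}$. In the next lemma we compare two centers by passing to a much larger scale, as is done for the density in \cite[Section 6]{DKT01} and \cite[Section 7]{Te25}.

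\begin{lemma}[Almost uniformity]\label{almost uniform}
Let $K$ be compact and $A\ge1$. For $X\in\Sigma\cap K$ and $r$ small,
$$\mu_{X,r}(B(Z,s))=(1+O(r^a))\,s^n,\qquad Z\in\Sigma_{X,r}\cap B(0,A),\quad 0<s\le A.$$
The constant and the threshold for $r$ may depend on $A$.
\end{lemma}

\begin{proof}
Put $g(Y,\rho)=\log\big(\rho^{-n}\mu(B_\Lambda(Y,\rho))\big)$ for $Y\in\Sigma$ with $\dist(Y,K)\le1$. By \eqref{doubling}, $|g(Y,t\rho)-g(Y,\rho)|\le C\rho^\alpha$ for $t\in[\frac12,1]$ and $\rho$ small. Summing over dyadic scales gives, for $R$ small,
\begin{equation}\label{same center}
|g(Y,\rho)-g(Y,R)|\le CR^\alpha,\qquad 0<\rho\le R.
\end{equation}
Now let $Y=T_{X,r}^{-1}(Z)$ and $R=\sqrt r$. Since $|Y-X|\le Cr$, we have $\Lambda(X)^{-1}\Lambda(Y)=\mathrm{Id}+O(r^\beta)$. Hence
$$B_\Lambda(X,R_-)\subset B_\Lambda(Y,R)\subset B_\Lambda(X,R_+),\qquad R_\pm=R(1\pm Cr^\beta)\pm Ar.$$
As $R_\pm/R=1+O(r^a)$, this gives
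$$g(X,R_-)-Cr^a\le g(Y,R)\le g(X,R_+)+Cr^a.$$
Using \eqref{same center} at both centers, and $R^\alpha\le r^a$, we obtain
$$g(Y,\rho)=g(X,r)+O(r^a),\qquad 0<\rho\le R.$$
The lemma follows, because $T_{X,r}^{-1}(B(Z,s))=Y+\Lambda(X)B(0,rs)$ lies between the two ellipses $B_\Lambda(Y,rs(1\pm Cr^\beta))$.
\end{proof}

\subsection{Flatness notions}

A closed set $E$ is \emph{$\delta$-flat at $(X,r)$}, where $X\in E$, if for some hyperplane $L$ every point of $E\cap B(X,r)$ is within $\delta r$ of $X+L$, and every point of $(X+L)\cap B(X,r)$ is within $\delta r$ of $E$. This holds for $E=\Sigma$ when $b\beta_\Sigma(X,r)<\delta$.

Let $e_\Lambda(X)=\|\Lambda(X)\|\|\Lambda(X)^{-1}\|\ge1$, and let $e_\Lambda(U)$ be its supremum over a bounded set $U$. The ellipse $B_\Lambda(X,r)$ lies between the balls about $X$ of radii $r/\|\Lambda(X)^{-1}\|$ and $\|\Lambda(X)\|r$. Applying $T_{X,r}$ or its inverse to the plane, we get
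\begin{align}
\Sigma\text{ $\delta$-flat at }(X,\|\Lambda(X)\|r)&\ \Longrightarrow\ \Sigma_{X,r}\text{ $e_\Lambda(X)\delta$-flat at }(0,1),\label{to rescaled}\\
\Sigma_{X,r}\text{ $\delta$-flat at }(0,1)&\ \Longrightarrow\ \Sigma\text{ $e_\Lambda(X)\delta$-flat at }(X,r/\|\Lambda(X)^{-1}\|).\label{from rescaled}
\end{align}

\begin{definition}\label{patch}
Let $\delta_n\in(0,\frac1{100}]$ be the dimensional constant of Lemma \ref{key} below. A bounded, relatively open set $U\subset\Sigma$ is a \emph{flat patch} if there is $r_0>0$ such that $\Sigma$ is $(\delta_n/e_\Lambda(U))$-flat at $(X,r)$ for all $X\in U$ and $0<r<r_0$.
\end{definition}

\section{Moment estimates}\label{moments}

We call a polynomial on $\R^{n+1}$ \emph{admissible} if it has the form
$$p(Z)=|Z|^2-\ip{QZ}{Z}-2\ip bZ,$$
where $b\in\R^{n+1}$ and $Q$ is symmetric and positive semidefinite, with $\tr Q=n$. No flatness is assumed in this section.

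\begin{proposition}\label{quadric}
Let $K$ be compact and $\sigma=a/(3+a)$. For $X\in\Sigma\cap K$ and $r$ small, there is an admissible polynomial $p$ such that
$$|p|\le Cr^\sigma\qquad\text{on }\Sigma_{X,r}\cap B(0,1).$$
\end{proposition}

\begin{proof}
Let $\rho=r^\sigma$ and $\nu=\mu_{X,r/\rho}$, and note that $(r/\rho)^a=\rho^3$. If $f$ is a fixed $C^1$ function vanishing on $[1,\infty)$ and $Z\in\spt(\nu)\cap B(0,1)$, then by Fubini's theorem and Lemma \ref{almost uniform},
\begin{equation}\label{radial}
\begin{split}
\int f(|Y-Z|)\de\nu(Y)&=-\int_0^1f'(s)\,\nu(B(Z,s))\de s\\
&=n\int_0^1f(s)s^{n-1}\de s+O(\rho^3).
\end{split}
\end{equation}
Take $\varphi(s)=\max\{1-s,0\}^4$ and
$$F(Z)=\int\varphi(|Y-Z|^2)\de\nu(Y).$$
The third derivatives of $F$ are bounded on $B(0,1)$, since $\nu(B(0,2))\le C$. Also $D^2F(0)=-2m(\mathrm{Id}-Q_0)$, where
$$m=-\int\varphi'(|Y|^2)\de\nu(Y),\qquad Q_0=\frac2m\int\varphi''(|Y|^2)\,Y\otimes Y\de\nu(Y).$$
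By \eqref{radial}, $m=m_0+O(\rho^3)$ with $m_0=-n\int_0^1\varphi'(s^2)s^{n-1}\de s>0$. In particular $Q_0$ is positive semidefinite. By \eqref{radial} and an integration by parts,
$$m\tr Q_0=2n\int_0^1\varphi''(s^2)s^{n+1}\de s+O(\rho^3)=nm_0+O(\rho^3).$$
So $Q=nQ_0/\tr Q_0$ has trace $n$ and satisfies $Q=Q_0+O(\rho^3)$.

If $Z\in\Sigma_{X,r}\cap B(0,1)$, then $\rho Z\in\spt(\nu)$, and \eqref{radial} gives $F(\rho Z)-F(0)=O(\rho^3)$. By Taylor's formula,
$$\rho\ip{\nabla F(0)}{Z}-m\rho^2\big(|Z|^2-\ip{QZ}{Z}\big)=O(\rho^3).$$
Divide by $-m\rho^2$ and set $b=\nabla F(0)/(2m\rho)$.
\end{proof}

\section{Decay of $\beta$-numbers}\label{beta}

We now estimate the one-sided quantity
$$\beta_\Sigma(X,r)=\min_{|N|=1}\ \sup_{Y\in\Sigma\cap B(X,r)}\frac{|\ip N{Y-X}|}{r}.$$

\begin{proposition}\label{decay}
Let $U$ be a flat patch and let $K\subset U$ be compact. Then $\beta_\Sigma(X,s)\le Cs^\gamma$ for $X\in K$ and $s$ small.
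\end{proposition}

\subsection{Technical results and proof of Proposition \ref{decay}}

We need two geometric lemmas, neither of which involves the measure.

\begin{lemma}[Flat sets near a quadric]\label{key}
There are $\delta_n\in(0,\frac1{100}]$ and $C$, depending only on $n$, with the following property. Let $E$ be $\delta_n$-flat at $(0,1)$, let $0<t\le\delta_n$, and suppose that an admissible polynomial satisfies $|p|\le t^{10}$ on $E\cap B(0,1)$. Then there is a unit vector $e$ such that $|\ip eZ|\le Ct^5$ for every $Z$ in the connected component of $0$ in $E\cap B(0,t^4)$.
\end{lemma}

\begin{lemma}[Short paths]\label{paths}
Let $U$ be a flat patch and let $K\subset U$ be compact. If $X\in K$ and $s$ is small, every $Y\in\Sigma\cap B(X,s)$ can be joined to $X$ by a path in $\Sigma\cap B(X,2s)$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{decay}]
Let $X\in K$ and let $r$ be small. By \eqref{to rescaled}, $\Sigma_{X,r}$ is $\delta_n$-flat at $(0,1)$. Define $t$ by $t^{10}=Cr^\sigma$, with $C$ as in Proposition \ref{quadric}, and let $e$ be given by Lemma \ref{key} for $E=\Sigma_{X,r}$. Put $s=rt^4/(2\lambda)$, where $\lambda=\max_K\|\Lambda^{-1}\|$. Then $T_{X,r}$ maps $B(X,2s)$ into $B(0,t^4)$. By Lemma \ref{paths}, it maps $\Sigma\cap B(X,s)$ into the component of $0$ in $E\cap B(0,t^4)$. Therefore
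$$|\ip{\Lambda(X)^{-1}e}{Y-X}|=r\,|\ip e{T_{X,r}(Y)}|\le Crt^5,\qquad Y\in\Sigma\cap B(X,s),$$
and so $\beta_\Sigma(X,s)\le Ct$. Since $s$ is a constant multiple of $r^{1+2\sigma/5}$, every small $s$ arises in this way, and $t$ is a constant multiple of $s^{\sigma/(10+4\sigma)}=s^\gamma$.
\end{proof}

\subsection{Proof of technical results}

We use the minimum principle in the following form. For polynomials $q$ on $\R^n$ of degree at most two with $q(0)=0$, consider the norm $\|q\|=\max_{|W|\le1}|\nabla q(W)|$. There is $c_n>0$ such that
\begin{equation}\label{minimum}
\Delta q\le0\quad\Longrightarrow\quad\min_{|W|\le1/2}q(W)\le-c_n\|q\|.
\end{equation}
By homogeneity and compactness, it is enough to see that the minimum is negative unless $q=0$. If it is not negative, it is attained at the origin. Then $\nabla q(0)=0$, and $D^2q$ is positive semidefinite with trace at most zero, so indeed $q=0$.

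\begin{proof}[Proof of Lemma \ref{key}]
Write $\delta=\delta_n$. Constants in this proof depend only on $n$. Note that $\|Q\|\le n$. If $|b|\ge t^3$ we take $e=b/|b|$, since $|\ip bZ|\le Ct^8$ on $E\cap B(0,t^4)$. So assume that $|b|<t^3$. Let $\kappa\ge0$ be the least eigenvalue of $Q$, and let $e$ be a corresponding unit eigenvector.

\medskip\noindent
1. \emph{The plane $e^\perp$ is close to $E$.} Let $L$ be the plane given by the flatness of $E$, with unit normal $N$. We have $\ip{QZ}Z=|Z|^2+O(\delta)$ on $E\cap B(0,1)$, and hence on $L\cap B(0,\frac12)$. Since $\tr Q=n$, it follows that $\ip{QN}N=O(\delta)$. Since $Q$ is positive semidefinite, $|QN|^2\le\|Q\|\ip{QN}N=O(\delta)$. Thus
$$Q=\pi_L+O(\sqrt\delta),\qquad \kappa=O(\delta),\qquad |\pi_Le|\le\kappa+O(\sqrt\delta)=O(\sqrt\delta).$$
For $\delta$ small, we conclude that $\kappa\le\frac12$ and that every point of $e^\perp$ of norm at most $\frac12$ is within $C\sqrt\delta$ of $E\cap B(0,1)$.

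\medskip\noindent
2. \emph{The tangential part of $p$ is small.} Write $Z=W+ue$ with $W\in e^\perp$, and let $h=\ip be$. Then
\begin{equation}\label{split}
p(Z)=(1-\kappa)u^2-2hu-q(W),\qquad q(W)=\ip{QW}W-|W|^2+2\ip bW.
\end{equation}
On $e^\perp$ we have $q(0)=0$ and $\Delta q=2(n-\kappa)-2n\le0$. Completing the square in \eqref{split},
$$q(W)\ge-\frac{h^2}{1-\kappa}-t^{10}\ge-3t^6\qquad\text{whenever }W+ue\in E\cap B(0,1).$$
By part 1, such a $W$ can be found within $C\sqrt\delta$ of a minimum point in \eqref{minimum}. Hence $-3t^6\le-(c_n-C\sqrt\delta)\|q\|$. If $\delta$ is small enough, this gives $\|q\|\le Ct^6$.

\medskip\noindent
3. \emph{Conclusion.} For $Z\in E\cap B(0,t^4)$ we now have $|q(W)|\le Ct^{10}$, so \eqref{split} yields $|u(u-u_0)|\le Ct^{10}$, where $u_0=2h/(1-\kappa)$. Thus $u=\ip eZ$ is within $Ct^5$ of $0$ or of $u_0$. On the component of $0$, the values of $u$ form an interval that contains $0$ and is covered by two intervals of length $2Ct^5$. Therefore $|u|\le4Ct^5$ there.
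\end{proof}

\begin{proof}[Proof of Lemma \ref{paths}]
Let $X',Y'\in U$ with $\ell=|X'-Y'|$ positive and small. As $\Sigma$ is $\frac1{100}$-flat at $(X',2\ell)$, the midpoint of $[X',Y']$ is within $\ell/100$ of the corresponding plane, and so within $\ell/6$ of a point $Z'\in\Sigma$. The segments $[X',Z']$ and $[Z',Y']$ have length at most $2\ell/3$.

Start with the segment $[X,Y]$ and repeatedly replace every edge by two edges in this way. We obtain polygonal paths $\psi_j:[0,1]\to\R^{n+1}$, affine on dyadic intervals of length $2^{-j}$, with vertices in $\Sigma$ and $|\psi_{j+1}-\psi_j|\le(2/3)^js/6$. These bounds add up to $s/2$. So all the paths stay in $B(X,3s/2)$ and their vertices stay in $U$, which allows the construction to continue. The uniform limit of the $\psi_j$ maps the dyadic rationals, and hence all of $[0,1]$, into the closed set $\Sigma$.
\end{proof}

\section{Proof of Theorems \ref{thm doubling} and \ref{thm density}}\label{graph}

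The passage from decay of $\beta$-numbers to $C^{1,\gamma}$ regularity is known \cite[Proposition 9.1]{DKT01}. We include a direct proof.

\begin{proposition}\label{patches are smooth}
Every flat patch is an $n$-dimensional $C^{1,\gamma}$ submanifold of $\R^{n+1}$.
\end{proposition}

We first deduce the two theorems.

\begin{proof}[Proof of Theorem \ref{thm doubling}]
If \eqref{flatness} holds with $\delta_K=\delta_n/e_\Lambda(K)$, then the intersection of $\Sigma$ with any open ball is a flat patch, and Proposition \ref{patches are smooth} applies. For $n\le2$, where no flatness is assumed, the statement is contained in Theorem \ref{thm general}, whose proof does not use the present theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm density}]
Using \eqref{density} at the radii $tr$ and $r$ gives \eqref{doubling} for $r$ small. For the remaining $r\le1$ it suffices to enlarge $C_K$, since the left side of \eqref{doubling} is at most $1$. So Theorem \ref{thm doubling} applies.
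\end{proof}

\begin{proof}[Proof of Proposition \ref{patches are smooth}]
Fix a point $X_0$ of a flat patch $U$, and a compact neighborhood $K\subset U$ of $X_0$ in $\Sigma$. For $X\in K$ and $r$ small, Proposition \ref{decay} gives a unit vector $N(X,r)$ with
\begin{equation}\label{slab}
|\ip{N(X,r)}{Y-X}|\le Cr^{1+\gamma},\qquad Y\in\Sigma\cap B(X,r).
\end{equation}
Let $L$ be a plane for which $\Sigma$ is $\frac1{100}$-flat at $(X,r)$. By \eqref{slab}, $|\ip{N(X,r)}V|\le r/50$ for $V\in L$ with $|V|=r/2$, if $r$ is small. So the sine of the angle between $L$ and $N(X,r)^\perp$ is at most $1/25$. Consequently,
\begin{equation}\label{fill}
\dist(X+W,\Sigma)\le r/20\qquad\text{if }W\perp N(X,r)\text{ and }|W|\le r/2.
\end{equation}

\noindent
1. \emph{The normals converge.} Suppose that $X'\in K$, $B(X,r)\subset B(X',r')$ and $r'\le2r$. Let $W$ be the component of $N(X',r')$ orthogonal to $N(X,r)$. By \eqref{slab} for both balls, $\ip W{Y-X}\le Cr^{1+\gamma}$ for all $Y\in\Sigma\cap B(X,r)$. By \eqref{fill}, one such $Y$ has $\ip W{Y-X}\ge r|W|/4$. Hence $|W|\le Cr^\gamma$.

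Write $\angle$ for the angle between the lines spanned by two vectors. Taking $X'=X$ and summing over dyadic scales, we find a unit vector $N(X)$ with $\angle(N(X),N(X,r))\le Cr^\gamma$. For nearby $X,Y\in K$ and $r=|X-Y|$, we use \eqref{slab} in $B(X,2r)$, and we compare $B(X,r)$ with $B(Y,2r)$ as above. This gives
\begin{equation}\label{normals}
|\ip{N(X)}{Y-X}|\le C|X-Y|^{1+\gamma},\qquad \angle(N(X),N(Y))\le C|X-Y|^\gamma.
\end{equation}

\noindent
2. \emph{$\Sigma$ is a graph without holes.} Choose coordinates with $X_0=0$ and $N(X_0)$ vertical, and let $\pi$ be the projection onto $\R^n=\R^n\times\{0\}$. If $\rho$ is small, then $\Gamma=\Sigma\cap\overline{B(0,3\rho)}$ lies in $K$, and $N(X,r)$ makes an angle at most $\frac1{10}$ with the vertical line for $X\in\Gamma$ and $r\le\rho$. By \eqref{normals} we may also assume that $\Gamma$ is the graph of a $\frac1{10}$-Lipschitz function $f$ on $\pi(\Gamma)$.

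Given $\xi\in\R^n$ with $|\xi|<\rho$, choose $X\in\Gamma$ minimizing $r=|\pi X-\xi|$. Then $r\le|\xi|<\rho$, so $|\pi X|<2\rho$ and $|X|<2.1\rho$. Suppose that $r>0$. The horizontal vector $V=(\xi-\pi X)/2$ is within $r/20$ of its projection onto $N(X,r)^\perp$. By \eqref{fill}, $X+V$ is within $r/10$ of some $Y\in\Sigma$. Then $|Y|<3\rho$ and $|\pi Y-\xi|\le\frac35r$, contradicting the choice of $X$. So $r=0$, and $f$ is defined on the whole disc $\{|\xi|<\rho\}$.

The first estimate in \eqref{normals} shows that $f$ is differentiable on this disc, with $N(X)$ normal to its graph at $X$. The second shows that $\nabla f$ is H\"older continuous with exponent $\gamma$.
\end{proof}

\section{Proof of Theorem \ref{thm general}: the regular set}\label{regular}

Let $\mathcal R$ be the set of points of $\Sigma$ near which $\Sigma$ is an $n$-dimensional $C^{1,\gamma}$ submanifold. Then $\mathcal S=\Sigma\setminus\mathcal R$ is closed, and our task is to show that it is small.

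For closed sets containing $0$, we write $E_k\to E$ if $\dist(\cdot,E_k)\to\dist(\cdot,E)$ locally uniformly. Every sequence has a convergent subsequence. If $E_k\to E$ and affine maps $A_k$ converge to an invertible affine map $A$, then the distance functions of $A_k(E_k)$ converge in the same way to that of $A(E)$. Set
$$\theta(E)=\inf_L\sup_{B(0,1)}|\dist(\cdot,E)-\dist(\cdot,L)|\in[0,1].$$
This quantity is continuous in $E$, so $\theta(\Sigma_{X,r})$ is continuous in $X\in\Sigma$. If $\theta(E)<\delta$, then $E$ is $\delta$-flat at $(0,1)$.

\begin{proposition}[One flat scale suffices]\label{one scale}
For each compact $K$ there is $r_K>0$ such that, if $X\in\Sigma\cap K$ and $\theta(\Sigma_{X,r})<\frac13$ for some $r\le r_K$, then $X\in\mathcal R$.
\end{proposition}

\subsection{Technical results and proof of Proposition \ref{one scale}}

A \emph{model} is one of the planes or cones of Theorem \ref{KP} that contains the origin. The \emph{spine} of $\mathcal C$ is the $(n-3)$-plane $\{x_1=\dots=x_4=0\}$, and the spine of a rigid image of $\mathcal C$ is the image of this plane. For a model $M$, let $d(M)$ be the distance from the origin to its spine, with $d(M)=\infty$ if $M$ is a plane.

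The first lemma below is the familiar fact that pseudo tangent measures are uniform \cite{KT99,Te25}. For the second, compare \cite[Section 2.3]{Le13}.

\begin{lemma}[Blow-ups]\label{blow up}
If $X_k\in\Sigma$ is a bounded sequence and $r_k\to0$, then a subsequence of $\Sigma_{X_k,r_k}$ converges to a model.
\end{lemma}

\begin{lemma}[Flatness of models]\label{models}
Let $M$ be a model. If $d(M)<\frac12$, then $\theta(M)\ge1/\sqrt8$. If $d(M)>0$, then $\theta(M)\le C_0/d(M)$, where $C_0$ depends only on $n$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{one scale}]
Let $G$ be a bounded open set containing $K$, and let $\delta=\delta_n/e_\Lambda(G)^2$. Choose $\tau\in(0,1)$ with $2C_0\tau<\delta/2$, and put $\varepsilon=\delta\tau^2/2$. By Lemma \ref{blow up}, arguing by contradiction, there is $r_K>0$ such that for $X\in\Sigma\cap G$ and $r\le r_K$ some model $M$ satisfies
$$|\dist(\cdot,\Sigma_{X,r})-\dist(\cdot,M)|\le\varepsilon\qquad\text{on }B(0,1).$$
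Suppose that $\theta(\Sigma_{X,r})<\frac13$. Then $\theta(M)<\frac13+\frac1{100}<1/\sqrt8$, so $d(M)\ge\frac12$ by Lemma \ref{models}. By the same lemma, for $t\in[\tau^2,\tau]$,
$$\theta(\Sigma_{X,tr})\le\theta(t^{-1}M)+\varepsilon/t\le2C_0t+\varepsilon/t<\delta.$$
In particular $\theta(\Sigma_{X,\tau r})<\frac13$, and we may repeat the argument with $\tau r$ in place of $r$. By induction, $\theta(\Sigma_{X,s})<\delta$ for all $s\le\tau r$.

By \eqref{from rescaled}, it follows that for each $r\le r_K$ the relatively open set $\{X\in\Sigma\cap G:\theta(\Sigma_{X,r})<\frac13\}$ is a flat patch. Proposition \ref{patches are smooth} shows that it is contained in $\mathcal R$.
\end{proof}

\subsection{Proof of technical results}

\begin{proof}[Proof of Lemma \ref{blow up}]
By Lemma \ref{almost uniform}, the measures $\mu_k=\mu_{X_k,r_k}$ have bounded mass on each ball. Pass to a subsequence along which $\mu_k$ converges weakly to some $\nu$ and $\Sigma_{X_k,r_k}\to M$. Then $0\in M$ and $\spt(\nu)\subset M$. Each $Z\in M$ is a limit of points $Z_k\in\Sigma_{X_k,r_k}$, and $B(Z,s)$ lies between the balls $B(Z_k,s\pm|Z-Z_k|)$. So Lemma \ref{almost uniform} gives $\mu_k(B(Z,s))\to s^n$. Hence $\nu(B(Z,s))\le s^n\le\nu(\overline{B(Z,s)})$ for every $s>0$, which forces $\nu(B(Z,s))=s^n$. Thus $\nu$ is $n$-uniform with support $M$, and Theorem \ref{KP} applies.
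\end{proof}

\begin{proof}[Proof of Lemma \ref{models}]
For planes there is nothing to prove. After a rotation, $M=V+\mathcal C$ with $|V|=d(M)$.

Suppose that $|V|<\frac12$, and let $L$ be any hyperplane. Write its unit normal as $N=(s\zeta,y,w)\in\R^3\times\R\times\R^{n-3}$, with $|\zeta|=1$ and $s,y\ge0$, replacing $N$ by $-N$ if necessary. The cone $\mathcal C$ contains the linear span of its spine and $(\zeta,1,0)$. The projection of $N$ onto this subspace has squared length $(s+y)^2/2+|w|^2\ge\frac12$. So there is $W\in\mathcal C$ with $|W|=\frac12$ and $\ip NW\ge1/\sqrt8$. Both points $V\pm W$ belong to $M\cap B(0,1)$, and one of them is at distance at least $1/\sqrt8$ from $L$. This proves the first statement.

The cone $\mathcal C$ is smooth off its spine, and its isometries act transitively on its points at distance $1$ from the spine. By scaling, if $d(M)$ exceeds a dimensional constant, then $M$ coincides in $B(0,3)$ with a graph over its tangent plane at $0$ whose second derivatives are $O(1/d(M))$. This gives the second statement for large $d(M)$. For the other values it follows from $\theta(M)\le1$.
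\end{proof}

\section{Proof of Theorem \ref{thm general}: the singular set}\label{singular}

The next proposition completes the proof of Theorem \ref{thm general}, and with it the case $n\le2$ of Theorems \ref{thm doubling} and \ref{thm density}.

\begin{proposition}[The singular set]\label{dimension}
If $n\le2$, then $\mathcal S=\varnothing$. If $n\ge3$, then $\mathcal S\cap K$ has upper Minkowski dimension at most $n-3$ for every compact $K$. In particular, $\mathcal S$ has Hausdorff dimension at most $n-3$.
\end{proposition}

\begin{proof}
1. \emph{Blow-ups centered on $\mathcal S$.} Suppose that $X_k\in\mathcal S$ is bounded, $r_k\to0$ and $\Sigma_{X_k,r_k}\to M$. Then $M$ is a model by Lemma \ref{blow up}, and Proposition \ref{one scale} gives
$$\theta(t^{-1}M)=\lim_{k\to\infty}\theta(\Sigma_{X_k,tr_k})\ge\tfrac13\qquad\text{for all }t>0.$$
Letting $t\to0$ and using Lemma \ref{models}, we see that $d(M)=0$. That is, $M$ is a cone whose spine contains the origin. For $n\le2$ there is no such model, so $\mathcal S=\varnothing$. From now on $n\ge3$.

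\medskip\noindent
2. \emph{Approximation by $(n-3)$-planes.} Fix $\eta\in(0,1)$. We claim that for $X\in\mathcal S\cap K$ and $r$ small, depending on $\eta$, the set $\mathcal S\cap B(X,r)$ lies within $\eta r$ of an $(n-3)$-plane through $X$.

If not, there are counterexamples $(X_k,r_k)$ with $r_k\to0$, $X_k\to X$ and $\Sigma_{X_k,r_k}\to M$. By part 1, the spine $H$ of $M$ is a linear subspace. Choose $Y_k\in\mathcal S\cap B(X_k,r_k)$ at distance more than $\eta r_k$ from $X_k+\Lambda(X)H$. Along a subsequence, the points $Z_k=T_{X_k,r_k}(Y_k)$ converge to some $Z$ with $\dist(\Lambda(X)Z,\Lambda(X)H)\ge\eta$. In particular $Z\notin H$. On the other hand,
$$\Sigma_{Y_k,r_k}=\Lambda(Y_k)^{-1}\Lambda(X_k)\,(\Sigma_{X_k,r_k}-Z_k)\to M-Z.$$
By part 1 applied to $Y_k$, the spine $H-Z$ of this cone contains the origin. This contradiction proves the claim.

\medskip\noindent
3. \emph{Counting balls.} Let $X$ and $r$ be as in the claim. By comparing volumes, a maximal $\eta r$-separated subset of $\mathcal S\cap K\cap B(X,r)$ has at most $C_1\eta^{3-n}$ points, where $C_1$ depends only on $n$. The balls of radius $\eta r$ about these points cover $\mathcal S\cap K\cap B(X,r)$. Start from a finite cover of $\mathcal S\cap K$ by balls of one small radius $r$ centered on it, and iterate. For every $j$, the set $\mathcal S\cap K$ is then covered by at most $C(C_1\eta^{3-n})^j$ balls of radius $\eta^jr$, with $C$ independent of $j$. Its upper Minkowski dimension is therefore at most
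$$n-3+\frac{\log C_1}{\log(1/\eta)}.$$
Letting $\eta\to0$ completes the proof.
\end{proof}

\begin{remark}
Like the three theorems, our arguments are confined to codimension one. In \cite[Section 9]{Te25} the auxiliary bound on the Hausdorff dimension of the set of non-flat points is proved in any codimension, and we do not reprove that extension.
\end{remark}

\end{document}
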